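# Accelerating Edit-Distance Computation under Arbitrary Scoring Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic programming computes the edit distance of two strings of total length $N$ in $O(N^2)$ time. The known exact speed-ups work much better when the scoring function is rational. Over a fixed alphabet, rational scores allow $O(N^2/\lg^2N)$ time in general, and $\tilde O(nN)$ time when the strings have straight-line programs of total size $n$. For arbitrary real scores, the best bounds have been $O(N^2/\lg N)$ and $O(n^{2/3}N^{4/3})$.

We first show that the Four-Russians speed-up does not need rational scores. For every real scoring function over a fixed alphabet, the edit distance can be computed in $O(N^2\lg\lg N/\lg^2N)$ worst-case time. The time decreases further with the empirical entropy of the strings.

We then show that the second bound drops polynomially for typical scores. Suppose the costs depend on $r$ real parameters. For every pair of straight-line programs, the running time of our algorithm, averaged over the parameters, is $\tilde O\big(nN(N/n)^{(r-1)/(3r-1)}\big)$. For the common scheme with one mismatch cost and one gap cost, this is $\tilde O(n^{4/5}N^{6/5})$.

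## 1. Introduction

Let $A=a_1a_2\cdots$ and $B=b_1b_2\cdots$ be strings of total length $N$ over a fixed alphabet $\Sigma$. A *scoring function* charges a nonnegative real cost for each deletion, insertion and replacement of a letter. The *edit distance* is the least total cost of an alignment of $A$ with $B$. The algorithm of Wagner and Fischer [23] finds it in $O(N^2)$ time by evaluating

$$
T[i,j]=\min\begin{cases}T[i-1,j]+\mathrm{del}(a_i)\\ T[i,j-1]+\mathrm{ins}(b_j)\\ T[i-1,j-1]+\mathrm{rep}(a_i,b_j).\end{cases}\tag{1}
$$

Masek and Paterson [18] reduced the time to $O(N^2/\lg^2N)$ with the Four-Russians technique. Their method needs the difference between adjacent entries of $T$ to take only constantly many values. This holds for rational costs, and can fail once a cost is irrational. Such costs arise naturally, for instance as logarithms of mutation probabilities. Crochemore, Landau and Ziv-Ukelson [7] handled arbitrary costs in $O(N^2/\lg N)$ time. To our knowledge, their bound has not been improved.

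A wider gap appears for compressible strings. Hermelin, Landau, Landau and Weimann [16] proposed straight-line programs as a common model for accelerating edit distance by compression. For programs of total size $n$, the journal version of their paper [17] obtains $O(nN\lg(N/n))$ time for rational scores, but only $O(n^{2/3}N^{4/3})$ for arbitrary ones. This leads to the following question:

> How much of the acceleration known for rational scoring functions survives when the costs are arbitrary real numbers?

The earlier algorithms for arbitrary scores treat the entries of $T$ as unrelated real numbers. Over a fixed alphabet, however, all entries are integer combinations of constantly many reals. Both of our results build on this fact.

### 1.1 Straight-line programs and rank

A *straight-line program* (SLP) is a grammar that derives a single string. Each variable is rewritten either as a letter or as the concatenation of two earlier variables. Its size is the number of variables. The output of most dictionary compressors can be converted to an SLP with at most logarithmic expansion [20].

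A *scoring scheme of rank $r$* assigns to each edit operation a fixed vector in $\mathbb Z_{\ge0}^r$. Given positive parameters $\alpha\in\mathbb R^r$, the cost of an operation is the inner product of its vector with $\alpha$. A sequence of operations thus costs $\langle c,\alpha\rangle$, where its *count vector* $c$ is the sum of their vectors.

**Example.** Rational scoring functions have rank 1. The scheme with one mismatch cost and one gap cost has rank 2. Every scoring function over $\Sigma$ has rank at most $|\Sigma|^2+2|\Sigma|$, since each operation of nonzero cost can be given its own parameter.

### 1.2 Our results

We use a RAM with $\Theta(\lg N)$-bit words. Real numbers are only added, subtracted and compared. Constants may depend on the alphabet and the scheme, but not on the real costs. Both algorithms are deterministic and exact.

Our main result brings arbitrary scoring functions within a factor $\lg\lg N$ of the Masek–Paterson bound.

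**Theorem 1.** *The edit distance of two strings of total length $N$, under any scoring function, can be computed in $O(N^2\lg\lg N/\lg^2N)$ time. More precisely, fix a constant $\gamma>0$ and let $k\le\frac18\log_{|\Sigma|}N$ be given. If both strings have $k$th order empirical entropy at most $H$, then the time is*
$$O\big((H+\lg^{-\gamma}N)\cdot N^2\lg\lg N/\lg^2N\big).$$

The second statement improves the entropy-sensitive bound of [7] by the same factor $\lg N/\lg\lg N$. It measures compressibility as statistical compressors do, and these were left outside the framework of [16].

Our second result concerns highly compressible strings.

**Theorem 2.** *Fix a scoring scheme of rank $r$. There is an algorithm that takes parameters $\alpha$ and two SLPs of total size $n$, generating strings of total length $N$, and computes the edit distance. For every pair of SLPs, if $\alpha$ is drawn from a distribution with density at most $\varphi$ on $(0,1]^r$, then the expected running time is*
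$$O\Big(\varphi\cdot nN\,(N/n)^{\frac{r-1}{3r-1}}\lg^2N\Big).$$

Up to logarithmic factors, the bound interpolates between the two bounds of [17]. For every fixed alphabet, its exponent is smaller than that of the second.

| rank | $1$ | $2$ | $3$ | $r\to\infty$ |
|---|---|---|---|---|
| time | $nN$ | $n^{4/5}N^{6/5}$ | $n^{3/4}N^{5/4}$ | $n^{2/3}N^{4/3}$ |

Theorem 2 is a smoothed bound in the sense of [5, 21]. The strings are worst-case, and the costs may be a small random perturbation of worst-case costs. It does not improve on [17] when the strings are chosen with exact knowledge of the costs. Theorem 1 has no such restriction.

### 1.3 Related work

For rational scores, Tiskin [22] gave a fast way of merging $DIST$ tables, and Gawrychowski [10] reached $O(nN\sqrt{\lg(N/n)})$ time on SLPs. Under the $k$-Orthogonal Vectors conjecture, $(nN)^{1-o(1)}$ time is necessary already for longest common subsequence [1]. On uncompressed strings, saving a factor $\lg^{7+\varepsilon}N$ for that problem would give new algorithms for formula satisfiability [2]. Recent subquadratic algorithms for weighted edit distance are approximate [8, 12].

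We use several earlier ideas:

- The block procedure is that of [16, 17].
- Measuring a Monge matrix by its core goes back to Russo [19]. We use the multiplication algorithm of Gawrychowski, Gorbachev and Kociumaka [11].
- Gorbachev and Kociumaka [13] bounded cores for small integer weights, and we borrow their backward edges.
- Viewing the optimum as a piecewise linear function of the costs is standard in parametric alignment [15].
- Bille and Farach-Colton [6] and Grabowski [14] use two levels of blocks to handle large alphabets. We use two levels to handle real numbers.
- Our rounding adapts the method of Frank and Tardos [9].

The main new ingredients are a bound on cores for real costs (Lemma 7) and a rounding of boundary values to very few bits (Lemma 8).

## 2. The $DIST$ Table

The *dynamic-programming grid* has a vertex $(i,j)$ for each entry of $T$. It has a vertical, a horizontal and a diagonal *forward* edge into $(i,j)$ for the three cases of (1), weighted by their costs. To keep all distances finite, we add a *backward* edge opposite to each vertical and horizontal edge. Every backward edge has weight $\Lambda$, which may be any number larger than all insertion and deletion costs.

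**Lemma 3.** *No shortest path moves both to the left and to the right, or both up and down.*

*Proof.* Suppose a path moves both left and right. Take two consecutive column-changing edges of opposite directions, together with the vertical edges between them. This subpath starts and ends in the same column. Project it onto that column: drop the horizontal edges, replace the diagonal edge (if there is one) by a vertical edge, and keep the vertical edges. The weight of a vertical edge does not depend on its column. So the projection saves $\Lambda$ and adds at most one deletion cost, and the path was not shortest. Rows are symmetric. ∎

Hence a shortest path stays in the rectangle spanned by its endpoints, and the distance from $(0,0)$ to $(i,j)$ is still $T[i,j]$.

A *block* is the subgrid defined by a substring $X$ of $A$ and a substring $Y$ of $B$. Its *inputs* are the vertices of its left and top sides. Its *outputs* are those of its bottom and right sides. Both are numbered from $0$, starting at the bottom-left corner and ending at the top-right corner.

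**Definition** ([4]). The table $DIST$ of a block holds in $DIST[u,v]$ the distance from input $u$ to output $v$.

By Lemma 3, this table depends only on $X$ and $Y$. If $I$ and $O$ are the values of $T$ on the inputs and outputs, then

$$O[v]=\min_u\big(I[u]+DIST[u,v]\big).\tag{2}$$

The grid is planar, so for $u<u'$ and $v<v'$, a path from $u$ to $v'$ meets every path from $u'$ to $v$. Exchanging their tails shows that $DIST$ is *Monge*. That is, all its *density entries*

$$d[u,v]=DIST[u,v+1]+DIST[u+1,v]-DIST[u,v]-DIST[u+1,v+1]$$

are nonnegative. The SMAWK algorithm [3] finds all column minima of an $x\times x$ Monge matrix with $O(x)$ entry queries, and so evaluates (2).

The *core* of a Monge matrix is the list of its nonzero density entries. The *condensed representation* consists of the first row, the first column and the core. Any entry equals a combination of three entries from the first row and column, minus a sum of density entries over a rectangle. With a standard range-sum structure, an $x\times x$ matrix with core size $\delta$ therefore supports entry queries in $O(\lg x)$ time, after $O((x+\delta)\lg x)$ preprocessing.

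**Fact 4** ([11]). *Given the condensed representations of two real Monge matrices with dimensions $O(x)$ and total core size $\delta$, one can compute the condensed representation of their $(\min,+)$ product in $O((x+\delta)\lg x)$ time.*

## 3. Acceleration via Sparse $DIST$ Tables

In this section we run the block procedure of [16, 17] on condensed tables, so that its cost depends on the sizes of the cores. We need the following partition.

**Fact 5** ([17], see also [10]). *Given an SLP of size $n$ for a string of length at most $N$, and $x\le N$, one can construct in $O(n+N)$ time an SLP of size $O(n)$ whose variables derive strings of length $O(x)$, together with a factorization of the string into $O(N/x)$ of these variables.*

**Block Edit Distance**

1. Apply Fact 5 to both SLPs.
2. For every pair of new variables, one for $A$ and one for $B$, compute the condensed $DIST$ table. Unless both are letters, do so by splitting one variable and merging two earlier tables.
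3. Fill in the first row and column of $T$.
4. Go over the $O(N^2/x^2)$ blocks row by row, and evaluate (2) in each by SMAWK.

**Lemma 6.** *Let $\Delta$ be the sum, over the $O(n^2)$ merges of step 2, of the core sizes of the three tables involved. The procedure runs in $O\big((n^2x+\Delta+N^2/x)\lg N\big)$ time.*

*Proof.* Step 4 takes $O(x\lg N)$ time per block. It remains to perform a merge in $O((x+\delta)\lg N)$ time, where $\delta$ is the total core size of its three tables. By symmetry, consider a left block $(X,Y')$ and a right block $(X,Y'')$.

Split the inputs of their union into the inputs $U'$ of the left block and the rest, $U''$. Split the outputs into the outputs $V''$ of the right block and the rest, $V'$. By Lemma 3, the merged table has four parts:

- The part $U'\times V'$ is a contiguous submatrix of the left table.
- The part $U''\times V''$ is a contiguous submatrix of the right table.
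- A path from $U'$ to $V''$ visits the shared column. So this part is the $(\min,+)$ product of contiguous submatrices of the two tables, and Fact 4 applies.
- A shortest path from $U''$ to $V'$ moves only left and down. It costs $\Lambda$ times the column difference, plus the cost of deleting $X$. This part has an empty core.

The merged core consists of the cores of the four parts and at most $O(x)$ entries on the seams between them. We obtain those entries, and the first row and column, by $O(x)$ entry queries. ∎

## 4. Bounding the Core

The density entries of a table are nonnegative and have a small sum, so a large core must contain many tiny entries. A tiny entry is an integer combination of the parameters. For typical parameters, no combination with small coefficients is tiny. A combination with large coefficients changes quickly with the parameters, so it is tiny only briefly. The next lemma makes this precise.

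**Lemma 7.** *Fix a scheme of rank $r$ and two strings of total length at most $x$, where $x\ge2$. If $\alpha$ is uniform in $(0,1]^r$, then the core of their $DIST$ table has expected size $O(x^{2-1/r}\lg x)$.*

*Proof.* Let $K$ be the largest coefficient in the scheme, and take $\Lambda=(K+1)(\alpha_1+\dots+\alpha_r)$. Backward edges then have count vectors as well. By Lemma 3, shortest paths have at most $x$ edges. So each entry of $DIST$ is the minimum of $\langle c,\alpha\rangle$ over a finite set of integer vectors $c\in[0,(K+1)x]^r$, and this set does not depend on $\alpha$. We use three consequences.

(a) The sum of all density entries telescopes to a signed sum of the four corner entries. It is therefore $O(x)$.

(b) For almost every $\alpha$, each density entry is linear near $\alpha$. It equals $\langle c,\alpha\rangle$, where $c\in\mathbb Z^r$ is its gradient. For a core entry, $c\neq0$.

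(c) Along a line parallel to a coordinate axis, each entry of $DIST$ is concave and piecewise linear, with slopes in $[0,(K+1)x]$. Hence the slope of a density entry has total variation $V=O(x)$ along the line.

Put $R=x^{1/r}$ and $\rho=R^{1-r}$. Every core entry $d$, with gradient $c$, belongs to at least one of the following three classes.

*Large entries: $d\ge\rho$.* By (a), there are $O(x/\rho)=O(x^{2-1/r})$ of them.

*Shallow entries: $\|c\|_\infty\le R$.* Let $\mu$ be the minimum of $|\langle c,\alpha\rangle|$ over all nonzero integer vectors with $\|c\|_\infty\le R$. For a fixed $c$,
$$\Pr\big[|\langle c,\alpha\rangle|<s\big]\le 2s/\|c\|_\infty .$$
There are $O(j^{r-1})$ vectors of norm $j$, so $\Pr[\mu<s]=O(sR^{r-1})$ for $r\ge2$. The same bound holds for $r=1$, where $\mu=\alpha_1$.

Every shallow entry is at least $\mu$, and there are at most $x^2$ density entries. By (a), the number of shallow entries is $O(x\min\{x,1/\mu\})$. Moreover,
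$$\mathbb E\min\{x,1/\mu\}\le1+\int_1^x\Pr[\mu<1/s]\,ds=O(R^{r-1}\lg x).$$
This class thus contributes $O(x^{2-1/r}\lg x)$.

*Steep entries: $d<\rho$ and $|c_i|>R$ for some $i$.* Fix the entry, the index $i$ and all parameters except $\alpha_i$. Let $g$ be the entry as a function of $\alpha_i$. Call a linear piece of $g$ steep if its slope exceeds $R$ in absolute value. Let $m(s)$ be the number of interior points of steep pieces at which $g=s$.

Take two consecutive such points. The function leaves the first with slope of absolute value more than $R$, and has returned to the value $s$ at the second. Its slope therefore changes sign between them, and varies by more than $R$. By (c), $m(s)\le1+V/R$.

On a steep piece, $g$ spends length less than $h/R$ crossing a range of values of length $h$. So the set of $\alpha_i$ for which the entry is steep has measure at most
$$\frac1R\int_0^\rho m(s)\,ds=O(\rho x/R^2).$$
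Summing over the entries and over $i$ gives $O(\rho x^3/R^2)=O(x^{2-1/r})$. ∎

*Proof of Theorem 2.* Run the block procedure with $\Lambda$ as in Lemma 7. The variables produced in step 1 do not depend on $\alpha$. A density of at most $\varphi$ multiplies the expectation in Lemma 7 by at most $\varphi$. Hence $\mathbb E\Delta=O(\varphi n^2x^{2-1/r}\lg N)$. By Lemma 6, the expected time is
$$O\big((\varphi n^2x^{2-1/r}+N^2/x)\lg^2N\big).$$
For $x=\Theta\big((N/n)^{2r/(3r-1)}\big)$, both $n^2x^{2-1/r}$ and $N^2/x$ are $\Theta\big(nN(N/n)^{(r-1)/(3r-1)}\big)$. ∎

## 5. Replacing Real Scores by Short Integers

We now turn to Theorem 1, where nothing is random. The algorithms of [7, 16] spend a word on every boundary value of every block. To go faster, we must pack many values into one word. Plain rounding loses exactness, because two entries of $T$ can be extremely close without being equal.

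Our solution is local. Inside a region of polylogarithmic size, we replace the costs and the input values by integers of $O(\lg\lg N)$ bits, so that every comparison has the same outcome as before. Applying the theorem of Frank and Tardos [9] to all these numbers at once would give integers with too many bits. The next lemma exploits the fact that each comparison involves only two input values.

**Lemma 8.** *Fix $r$. Given $\alpha\in\mathbb R^r$ and an integer $t\ge2$, one can compute in $t^{O(1)}$ time a vector $\tilde\alpha\in\mathbb Z^r$ with the following property. For any list $y$ of at most $t$ reals, one can compute in $O(t\lg t)$ time integers $\tilde y_u$ such that*
$$\operatorname{sign}\big(y_u-y_v+\langle c,\alpha\rangle\big)=\operatorname{sign}\big(\tilde y_u-\tilde y_v+\langle c,\tilde\alpha\rangle\big)$$
*for all $u,v$ and all $c\in\mathbb Z^r$ with $\|c\|_1\le t$. All these integers have absolute value $t^{O(1)}$, and $\tilde\alpha$ does not depend on $y$.*

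*Proof.* We use induction on the number of nonzero coordinates of $\alpha$. If $\alpha=0$, take $\tilde\alpha=0$ and replace the $y_u$ by their ranks, giving equal values equal ranks.

Otherwise let $\xi=\|\alpha\|_\infty$ and $Q=2t^2$. By Dirichlet's theorem, there are an integer $q\in[1,Q^r]$ and a vector $p\in\mathbb Z^r$ such that
$$e=q\alpha-\xi p\qquad\text{satisfies}\qquad\|e\|_\infty\le\xi/Q.$$
We find them by trying every $q$. If $\alpha_i\in\{0,\xi,-\xi\}$, then $e_i$ is a multiple of $\xi$ and hence zero. So $e$ has fewer nonzero coordinates than $\alpha$.

The list $y$ is processed in three steps.

1. *Shorten long gaps.* Sort $y$. Shrink every gap between consecutive values that exceeds $(t+1)\xi$ to exactly $(t+1)\xi$, and translate the minimum to $0$. A difference $y_u-y_v$ either is unchanged, or keeps its sign and still exceeds $t\xi\ge|\langle c,\alpha\rangle|$ in absolute value. All signs in the lemma are therefore preserved. Now $0\le y_u\le t(t+1)\xi$.

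2. *Divide.* Write $qy_u=k_u\xi+f_u$ with $k_u$ an integer and $0\le f_u<\xi$. Since $q$ and $k_u$ are $t^{O(1)}$, this takes $O(\lg t)$ additions and comparisons per value.

3. *Cut the circle.* View the remainders $f_u$ as points on a circle of length $\xi$. There are at most $t$ of them, so some gap has length at least $\xi/t$. Unless that gap is the one that wraps around, subtract $\xi$ from every $f_u$ above it and increase the corresponding $k_u$ by one. Now $|f_u-f_v|\le\xi-\xi/t$ for all $u,v$.

After these steps,
$$q\big(y_u-y_v+\langle c,\alpha\rangle\big)=\xi\big(k_u-k_v+\langle c,p\rangle\big)+\big(f_u-f_v+\langle c,e\rangle\big).$$
The second term has absolute value at most $\xi-\xi/t+t\xi/Q<\xi$. So the sign is that of the integer $k_u-k_v+\langle c,p\rangle$ when this is nonzero, and that of the second term otherwise.

Apply the induction hypothesis to $e$ and $f$, obtaining $\tilde e$ and $\tilde f$. Their magnitudes have bounds that do not depend on $y$. Hence we can fix in advance an integer $M=t^{O(1)}$ that exceeds every $|\tilde f_u-\tilde f_v+\langle c,\tilde e\rangle|$. Then
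$$\tilde\alpha=Mp+\tilde e,\qquad\tilde y_u=Mk_u+\tilde f_u$$
have the required property. The recursion has depth at most $r$, and each level takes $O(t\lg t)$ time per list. ∎

Let $\alpha$ now list the costs of all $|\Sigma|^2+2|\Sigma|$ operations. The count vector of a forward path records how often it uses each operation. Give an edge of operation $i$ the *integer weight* $t\tilde\alpha_i$. This is nonnegative, as is seen by taking $u=v$ and a unit vector $c$ in Lemma 8.

A *tile* is a block whose sides have length at most $t/4$. The *integer problem* on a tile is the following. We are given integers $J[u]$ on the inputs. For each output $v$, we want the minimum, over inputs $u$ and forward paths $\pi$ from $u$ to $v$, of $J[u]$ plus the integer weight of $\pi$.

**Lemma 9.** *After $t^{O(1)}$ preprocessing, computing the real outputs of a tile from its real inputs reduces in $O(t\lg t)$ time to the integer problem, with nonnegative numbers of $O(\lg t)$ bits.*

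*Proof.* Apply Lemma 8 to the input values $y_u=I[u]$, and add a common constant to make the $\tilde y_u$ nonnegative. Set $J[u]=t\tilde y_u+u$, noting that $0\le u<t$. A pair $(u,\pi)$ has real value $y_u+\langle c_\pi,\alpha\rangle$ and integer value
$$t\big(\tilde y_u+\langle c_\pi,\tilde\alpha\rangle\big)+u.$$
Forward paths in a tile have at most $t/2$ edges, so Lemma 8 applies to the difference of any two count vectors. A pair of strictly smaller real value therefore has strictly smaller integer value. Thus the pair that attains the integer minimum also attains the real minimum.

It remains to decode the real value. The integer minimum modulo $t$ is $u$, and its quotient then gives $\langle c_\pi,\tilde\alpha\rangle$. By Lemma 8 with $u=v$, this integer determines $\langle c_\pi,\alpha\rangle$. We read that real number from a precomputed table of size $t^{O(1)}$ and add $y_u$. ∎

## 6. Four-Russians for Arbitrary Scoring Functions

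We complete the proof of Theorem 1 by solving the integer problem on packed words. Put $L=\lceil\lg^{\gamma+1}N\rceil$ and $t=8L\lceil\lg^2N\rceil$. We first cut the strings into phrases from a small dictionary.

Recall the definition of empirical entropy. For a position $i>k$ of $A$, let $p_i$ be the relative frequency of $a_i$ among the letters of $A$ that follow the context $a_{i-k}\cdots a_{i-1}$. The $k$th order entropy of $A$ is $\frac1{|A|}\sum_{i>k}\lg(1/p_i)$.

**Lemma 10.** *In $N\lg^{O(1)}N$ time, the two strings can be cut into $z=O\big((H+\lg^{-\gamma}N)N/\lg N\big)$ phrases of length at most $L$, of which $O(LN^{3/8})$ are distinct.*

*Proof.* The first $k$ letters form one phrase. Afterwards, end the current phrase as soon as the product of its $p_i$ drops below $N^{-1/4}$, its length reaches $L$, or the string ends. A phrase of the first kind contributes more than $\frac14\lg N$ to $\sum\lg(1/p_i)$. So there are $O(HN/\lg N+N/L)$ phrases.

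Removing the last letter from a phrase other than the first leaves a string of probability at least $N^{-1/4}$, given its context. For each context and each length, at most $N^{1/4}$ strings have such a probability. There are at most $|\Sigma|^k\le N^{1/8}$ contexts. ∎

Group consecutive phrases into pieces of length between $t/8$ and $t/4$, except that the last piece of each string may be shorter. Pairs of pieces define $O(N^2/t^2)$ tiles. Pairs of phrases divide each tile into blocks.

For every pair of distinct phrases, we compute the $DIST$ table under the integer weights. We choose $\Lambda=t^{O(1)}$ larger than any value $J[u]$ plus the weight of any forward path in a tile. A term of (2) that uses a backward edge is then never minimal. So applying (2) to the blocks of a tile, row by row, solves its integer problem. If a corner vertex is given two values, we keep the smaller.

All numbers involved have $\beta=O(\lg\lg N)$ bits. We store the values on each side of a block in *chunks* of $\kappa=\lfloor\lg N/(4\beta)\rfloor$ numbers, one chunk per word. The outputs of a block are ordered in the same way as the inputs of its neighbors. Passing them on therefore needs only shifts and masks, at constant cost per word.

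**Lemma 11.** *After $N\lg^{O(1)}N$ preprocessing, (2) can be evaluated on packed values in $O(1+x/\kappa)$ time, for any block whose two phrases have total length $x$.*

*Proof.* Split the inputs into chunks $U_1,\dots,U_s$ and the outputs into chunks $V_1,\dots,V_s$, where $s=O(1+x/\kappa)$. Define
$$F[a,v]=\min_{u\in U_a}\big(I[u]+DIST[u,v]\big),$$
so that $O[v]=\min_aF[a,v]$.

For every pair of phrases, every pair $a,b$, and every possible content of the chunk $U_a$, we precompute the packed vector $(F[a,v])_{v\in V_b}$. There are $O(L^2N^{3/4})$ pairs of phrases and at most $2^{\kappa\beta}\le N^{1/4}$ contents, so this takes $N\lg^{O(1)}N$ time. We also tabulate the coordinatewise minimum of two chunks. Any entry of $F$ is now available in constant time.

The matrix $F$ is Monge. Indeed, let $a<a'$ and $v<v'$. Let $u\in U_a$ attain $F[a,v']$, and let $u'\in U_{a'}$ attain $F[a',v]$. Since $u<u'$ and $DIST$ is Monge,
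$$
\begin{aligned}
F[a,v]+F[a',v']&\le I[u]+I[u']+DIST[u,v]+DIST[u',v']\\
&\le I[u]+I[u']+DIST[u,v']+DIST[u',v]\\
&=F[a,v']+F[a',v].
\end{aligned}
$$
Hence the smallest row that minimizes column $v$ is nondecreasing in $v$.

Run SMAWK on the submatrix formed by the first column of each $V_b$ and the last column of $F$. In $O(s)$ time, this gives their smallest minimizing rows $a_1\le\dots\le a_{s+1}$. Every column of $V_b$ attains its minimum in a row between $a_b$ and $a_{b+1}$. So the packed outputs of $V_b$ are the coordinatewise minimum of $a_{b+1}-a_b+1$ precomputed vectors. These numbers sum to $O(s)$. ∎

*Proof of Theorem 1.* Fill in the first row and column of $T$, and process the tiles row by row with Lemma 9. The reductions, including packing and unpacking, take $O(N^2\lg t/t)$ time in total.

There are at most $z^2$ blocks, and their side lengths sum to $O(zN)$. By Lemma 11, all integer problems together take $O(z^2+zN/\kappa)$ time. We may assume $H\le\lg|\Sigma|$, so $z=O(N/\lg N)$ and the second term dominates. The total time is
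$$O\Big(\frac{zN\lg\lg N}{\lg N}+\frac{N^2\lg t}{t}\Big)+N\lg^{O(1)}N=O\Big((H+\lg^{-\gamma}N)\frac{N^2\lg\lg N}{\lg^2N}\Big).$$
Taking $k=0$ and $H=\lg|\Sigma|$ gives the first statement of the theorem. ∎

Lemma 9 uses neither planarity nor any bound on the differences between adjacent values. The method therefore extends to other settings, at the price of a second factor $\lg\lg N$.

**Corollary 12.** *An optimal alignment score can be computed in $O(N^2(\lg\lg N)^2/\lg^2N)$ time in each of the following cases:*

1. *real replacement costs and real affine gap costs, over a fixed alphabet;*
2. *one real mismatch cost and one real gap cost, over an ordered alphabet of any size.*

*Proof.* Use blocks of side $\Theta(\kappa)$, small enough that their substrings and packed inputs occupy at most $\frac12\lg N$ bits. One table lookup then replaces Lemma 11, and there are $O(N^2/\kappa^2)$ blocks.

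In case 1, the usual grid has three vertices per cell, and its paths still have short count vectors. Lemma 9 applies after shrinking the tiles by a constant factor. Unreachable vertices are left out of the list $y$ and receive a reserved code.

In case 2, the scheme has rank 2. As in [6, 14], we rename the letters of each tile by sorting them. This takes $O(t\lg t)$ time per tile and leaves $O(\lg\lg N)$ bits per letter. ∎

## References

1. A. Abboud, A. Backurs, K. Bringmann and M. Künnemann. Fine-grained complexity of analyzing compressed data: Quantifying improvements over decompress-and-solve. *FOCS*, 2017.
2. A. Abboud and K. Bringmann. Tighter connections between Formula-SAT and shaving logs. *ICALP*, 2018.
3. A. Aggarwal, M. M. Klawe, S. Moran, P. Shor and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2, 1987.
4. A. Apostolico, M. J. Atallah, L. L. Larmore and S. McFaddin. Efficient parallel algorithms for string editing and related problems. *SIAM J. Comput.* 19, 1990.
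5. R. Beier and B. Vöcking. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* 35, 2006.
6. P. Bille and M. Farach-Colton. Fast and compact regular expression matching. *Theoret. Comput. Sci.* 409, 2008.
7. M. Crochemore, G. M. Landau and M. Ziv-Ukelson. A subquadratic sequence alignment algorithm for unrestricted scoring matrices. *SIAM J. Comput.* 32, 2003.
8. D. Das, E. Kipouridis and T. Kociumaka. Metric weighted edit distance: $(3+\varepsilon)$-approximation in $\widetilde O_\varepsilon(N^{1.6})$ time. arXiv:2609.20796, 2026.
9. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
10. P. Gawrychowski. Faster algorithm for computing the edit distance between SLP-compressed strings. *SPIRE*, 2012.
11. P. Gawrychowski, E. Gorbachev and T. Kociumaka. Core-sparse Monge matrix multiplication: Improved algorithm and applications. *ESA*, 2025.
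12. E. Gorbachev. Edit distance approximation: Subquadratic factor three and Monge approximation schemes. arXiv:2610.01311, 2026.
13. E. Gorbachev and T. Kociumaka. Bounded edit distance: Optimal static and dynamic algorithms for small integer weights. *STOC*, 2025.
14. S. Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. *Discrete Appl. Math.* 212, 2016.
15. D. Gusfield, K. Balasubramanian and D. Naor. Parametric optimization of sequence alignment. *Algorithmica* 12, 1994.
16. D. Hermelin, G. M. Landau, S. Landau and O. Weimann. A unified algorithm for accelerating edit-distance computation via text-compression. *STACS*, 2009.
17. D. Hermelin, G. M. Landau, S. Landau and O. Weimann. Unified compression-based acceleration of edit-distance computation. *Algorithmica* 65, 2013.
18. W. J. Masek and M. S. Paterson. A faster algorithm computing string edit distances. *J. Comput. Syst. Sci.* 20, 1980.
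19. L. M. S. Russo. Monge properties of sequence alignment. *Theoret. Comput. Sci.* 423, 2012.
20. W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theoret. Comput. Sci.* 302, 2003.
21. D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* 51, 2004.
22. A. Tiskin. Fast distance multiplication of unit-Monge matrices. *Algorithmica* 71, 2015.
23. R. A. Wagner and M. J. Fischer. The string-to-string correction problem. *J. ACM* 21, 1974.
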